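\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\bd}{\partial}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}
\title{Concordance to nearly geodesic Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper shows that the concordance class of a Seifert surface puts no
restriction on its approximate hyperbolic shape. Let $F$ be a non-disk Seifert
surface for a knot in $S^3$, and choose any complete hyperbolic metric of finite
area on its interior. Then $F$ is invertibly concordant to a surface which is
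the unique minimal genus Seifert surface of a hyperbolic knot, and whose group
is as close as desired to the Fuchsian group of the chosen metric. The knot can
be given arbitrarily large Haken number, and its volume can be placed within
$\eps$ of any sufficiently large number. The same holds for connected surfaces
of negative Euler characteristic spanning links in any closed oriented
3-manifold. It is also shown that the Fuchsian group cannot be replaced by an
arbitrary quasi-Fuchsian group.
\end{abstract}

\maketitle

\section{Introduction}

Manifolds in this paper are smooth and oriented. The letter $M$ denotes a
closed, connected 3-manifold, the case of main interest being $S^3$. A
\textit{Seifert surface} for a link $K$ in $M$ is a compact surface $F\subset M$
with no closed components and with $\bd F=K$. Two Seifert surfaces are
\textit{concordant} if they are the ends of a copy of $F\times[0,1]$ running from
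one end of $M\times[0,1]$ to the other. Concordant surfaces in $S^3$ have the
same Seifert matrix, so if their boundaries are knots, then these knots are both
concordant and $S$-equivalent \cite{Myers17}.

Myers \cite{Myers83} found a hyperbolic knot in every concordance class.
Kawauchi's imitation theory \cite{Kawauchi} provides such knots with large
volume and with groups mapping onto the group of the given knot. Related results
are due to Silver and Whitten \cite{SW} and to Friedl \cite{Friedl}. Myers
\cite[Theorem 1.1]{Myers17} then carried these results over to surfaces. He
showed that a non-disk Seifert surface for a knot $K$ in $S^3$ can be changed by
a concordance so that its boundary is hyperbolic, has arbitrarily large Haken
number and volume, and has a group which is sent onto that of $K$ by a map of
pairs.

This leaves open the geometry of the new surface. Adams and Schoenfeld \cite{AS}
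constructed knots with totally geodesic Seifert surfaces by lifting rigid
2-orbifolds, a method which produces very special knots and very special
metrics. Leininger \cite{Leininger} found closed surfaces of arbitrarily small
curvature in certain knot complements. It will be shown here that \textit{every}
concordance class of non-disk surfaces contains nearly geodesic surfaces which
approximate \textit{every} hyperbolic metric.

The concordances will be of the following strong kind. Let $I=[-1,1]$, and let
$A$ be a compact 3-dimensional submanifold of $M$. Call an embedding
$j:A\to M$ a \textit{splitting embedding} if there is a diffeomorphism $h$ of
$M\times I$ which is the identity on the boundary and satisfies
\begin{equation}\label{split}
h(x,0)=(j(x),0),\qquad h(x,s)\notin M\times\{0\}\qquad(x\in A,\ s\neq0).
\end{equation}
Say that $F$ is \textit{invertibly concordant} to $F'$ if $F'=j(F)$ for a
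splitting embedding $j$ of a neighborhood $A$ of $F$. Then $h(F\times[-1,0])$ is
a concordance from $F$ to $F'$, and $h(F\times[0,1])$ is a concordance back whose
union with the first is a product. The map $j$ will be used to identify
$\pi_1(F)$ with $\pi_1(F')$.

An invertible concordance comes with a map. Let $f(y)$ be the $M$ coordinate of
$h^{-1}(y,0)$. By (\ref{split}) one has $f\circ j=\mathrm{id}_A$ and
$f^{-1}(A)=j(A)$. Hence $f$ restricts to a proper degree one map
$M-\bd F'\to M-\bd F$, and such a map is surjective on fundamental groups.

Recall that the \textit{Haken number} of a compact 3-manifold is the largest
size of a family of disjoint, pairwise non-parallel, connected, incompressible,
boundary incompressible surfaces in it. If $\sigma$ is a complete hyperbolic
metric of finite area on $\Int F$, then
$\rho_\sigma:\pi_1(F)\to PSL_2(\mathbb R)$ denotes its holonomy.

\begin{thm}\label{main}
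Let $F$ be a connected Seifert surface for a link $K$ in $M$, with $\chi(F)<0$.
Let $\sigma$ be any complete hyperbolic metric of finite area on $\Int F$, let
$\eps>0$, and let $N$ be a positive integer. Then there is a $V_0$ such that for
every real number $V\geq V_0$ the surface $F$ is invertibly concordant to a
Seifert surface $F'$ for a link $K'$ in $M$ with the following properties.
\begin{enumerate}
\item[(a)] $K'$ is hyperbolic.
\item[(b)] The exterior of $K'$ has Haken number at least $N$.
\item[(c)] $|\Vol(M-K')-V|<\eps$.
\item[(d)] There is a degree one map $f:(M,F',K')\to(M,F,K)$ which is a
diffeomorphism near $F'$ and induces an epimorphism
$\pi_1(M-K')\to\pi_1(M-K)$.
\item[(e)] Every Seifert surface $G$ for $K'$ with $\chi(G)\geq\chi(F')$ is
isotopic to $F'$ in the exterior of $K'$.
\item[(f)] The holonomy of $M-K'$ restricts on $\pi_1(F')$ to
$w\rho_\sigma w^{-1}$, where $w$ is a $(1+\eps)$-quasiconformal homeomorphism of
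the Riemann sphere.
\end{enumerate}
\end{thm}

For a knot the hypothesis says only that $F$ is not a disk, and (e) says that
$F'$ is the unique minimal genus Seifert surface. Thus the theorem contains that
of Myers. It adds (e) and (f), replaces a lower bound on the volume by (c), and
makes the concordance invertible. The hypothesis on $\chi(F)$ is necessary,
since disks and annuli do not span hyperbolic links. One cannot ask for
exact equality in (c) or (f), since there are only countably many Seifert
surfaces up to isotopy.

One might hope that in (f) every quasi-Fuchsian representation could be
approximated. This is false, even if one allows all concordance classes at once.

\begin{thm}\label{gap}
Let $F$ have genus $g\geq1$ and one boundary component. There is a non-empty
open set of quasi-Fuchsian representations of $\pi_1(F)$, with $\bd F$ parabolic,
none of which is the holonomy of a Seifert surface for a hyperbolic knot in
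$S^3$.
\end{thm}

Whether every concordance class of non-disk Seifert surfaces in $S^3$ contains an
exactly totally geodesic surface, for some unspecified metric, is not decided
here.

The proof of Theorem \ref{main} draws on several known ideas. The use of circle
packings to enlarge a Kleinian group after a small deformation is due to Brooks
\cite{Brooks}. It was applied to geodesic boundaries by Fujii and Soma \cite{FS},
and to cusped manifolds and limits of knot complements in \cite{PS, HP, FPS}. The
right-angled polyhedra are like those of Agol and D.~Thurston \cite{AT}.
Invertible hyperbolization goes back to Kawauchi \cite{Kawauchi} and Ruberman
\cite{Ruberman}. The observation which joins these is that a tangency between two
horodisks of a packing gives a meridian disk of a handlebody containing $F$. The
corresponding 1-handle can be knotted by a concordance without moving the curves
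which hold the geometry of $F$ in place.

Section 2 collects the tools. Section 3 builds the handlebody. Section 4
constructs the concordance and proves (a), (d), and (f). Section 5 proves (b)
and (c), and Section 6 proves (e). Section 7 proves Theorem \ref{gap}. The
required version of Brooks's theorem, in which the packing must contain tangent
horodisks, is proved in the Appendix.

\section{Preliminaries}

General references are \cite{Thurston, Morgan, MT}. A regular neighborhood is
denoted by $\nu(\cdot)$. Following Myers, a compact, connected 3-manifold other
than a ball is \textit{excellent} when it is irreducible and boundary irreducible
and has no essential annuli or tori. When the boundary is non-empty, Thurston's
theorem says that this is equivalent to having a finite volume hyperbolic
structure in which the boundary tori are cusps and the rest of the boundary is
totally geodesic.

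\begin{lem}[Gluing Lemma, {\cite[Section 2]{Myers93}}]\label{glue}
Let $Y$ be obtained by cutting a compact, connected 3-manifold $X$ along a
properly embedded surface $S$ whose components have negative Euler
characteristic. Suppose that the components of $Y$ are excellent, and that the
two copies of $S$ and the closure of the rest of $\bd Y$ are incompressible in
$Y$. Then $X$ is excellent.
\end{lem}

\begin{lem}[Kawauchi]\label{kaw}
Let $E$ be a compact, connected 3-manifold with no spheres in its boundary, and
let $T$ be a regular neighborhood of a properly embedded arc $t$. There are an
embedding $j:T\to E$ and a diffeomorphism $h$ of $E\times I$, equal to the
identity near the boundary, such that {\rm(\ref{split})} holds with $(E,T)$ in
place of $(M,A)$ and the closure of $E-j(T)$ is excellent.
\end{lem}

\begin{proof}
By \cite[Theorem 1.1]{Kawauchi} the pair $(E,t)$ has an almost identical
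imitation with hyperbolic exterior. By definition the imitation is the fixed
set of an involution $\alpha$ of $(E,t)\times I$ with two properties. First,
$\alpha$ agrees with the standard reflection $(x,s)\mapsto(x,-s)$ on the boundary
and near $t\times I$, say on $T\times I$. Second, $\alpha$ becomes standard when
any one component of the 1-manifold is forgotten. As $t$ is connected, this
gives a diffeomorphism $h$ of $E\times I$, fixing the boundary, such that
$h\alpha h^{-1}$ is the standard reflection. After adding collars $h$ is the
identity near the boundary. The fixed set $h^{-1}(E\times\{0\})$ meets
$T\times I$ in $T\times\{0\}$, which is (\ref{split}). Moreover $h$ carries the
exterior of the imitation to the closure of $E-j(T)$.
\end{proof}

Splitting embeddings can be composed. Suppose that $j_1$ and $j_2$ are splitting
embeddings of $A_1\subset A_2$, and that $h_1$ is supported in $A_2\times I$. Then
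$h_2h_1$ shows that $j_2j_1$ is a splitting embedding of $A_1$.

Let $Y$ be a compact 3-manifold and $\PP$ a system of curves which cuts the
non-torus components of $\bd Y$ into pairs of pants. Call $(Y,\PP)$ a
\textit{block} if the complement in $Y$ of $\PP$ and the boundary tori has a
complete hyperbolic metric of finite volume with totally geodesic boundary. By
the usual doubling argument and Mostow rigidity this holds if and only if the
double of $Y$ along the pairs of pants is hyperbolic.

\begin{lem}\label{blocks}
If $Y$ is excellent, then $(Y,\PP)$ is a block. Suppose that blocks are glued
along all their non-torus boundary components so that the curve systems match.
Then the complement of the curves in the interior of the resulting manifold is
hyperbolic, and its metric restricts to the given metric on each block.
\end{lem}

\begin{proof}
In the first statement the double is excellent by Lemma \ref{glue}. For the
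second, a homeomorphism between thrice-punctured spheres is isotopic to an
isometry, so the blocks can be glued isometrically. At each curve choose
horospherical cross sections on the two sides in which the curve has the same
small length. They close up to form a torus, so the metric is complete.
\end{proof}

Two more standard facts will be used. The first is the \textit{Dehn filling
theorem} \cite{Thurston}. Let $W_n$ be obtained from a finite volume hyperbolic
manifold $W$ by filling a fixed non-empty set of cusps along slopes whose lengths
tend to infinity. Then for large $n$ the manifold $W_n$ is hyperbolic and
$\Vol(W_n)<\Vol(W)$. The volumes converge to $\Vol(W)$, and the holonomies,
pulled back to $\pi_1(W)$ and suitably conjugated, converge to that of $W$.

The second is \textit{stability} \cite{Bers, Marden}. Let $\rho$ be a
quasi-Fuchsian representation of a surface of finite type, and let $\eps>0$.
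Every representation which is close enough to $\rho$ and is parabolic on the
peripheral curves is conjugate to $\rho$ by a $(1+\eps)$-quasiconformal map.

\section{Geodesic position for Seifert surfaces}

Let $\UU$ be the upper half-plane and let $\Gamma=\rho_\sigma(\pi_1(F))$. A
\textit{configuration} for $\sigma$ is a $\Gamma$-invariant family $\DD$ of closed
round disks with disjoint interiors, having finitely many orbits, such that the
following hold.
\begin{enumerate}
\item $\DD$ contains one horodisk at each parabolic fixed point, and its other
members are compact subsets of $\UU$.
\item Each component of $\UU-\bigcup\DD$ is a Jordan domain with compact closure
in $\UU$, bounded by finitely many arcs which lie on distinct members of $\DD$.
\end{enumerate}
These components are the \textit{interstices}, and the arcs are their
\textit{sides}. A configuration is a \textit{packing} if all its interstices are
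triangles. It is \textit{tight} if two of its horodisks are tangent. The next
result is proved in the Appendix.

\begin{prop}\label{dense}
For every $\sigma$ there are complete finite area hyperbolic metrics $\sigma_0$ on
$\Int F$ which admit tight packings and have $\rho_{\sigma_0}$ arbitrarily close
to $\rho_\sigma$.
\end{prop}

\begin{lem}\label{handle}
Suppose that $\sigma_0$ admits a tight packing. Then there are a handlebody
$H\subset M$ with $F\subset\Int H$ and a pants decomposition $\PP$ of $\bd H$ with
the following properties. Here $Z=H-\Int\nu(K)$, and $F\cap Z$ is identified with
$F$.
\begin{enumerate}
\item $(Z,\PP)$ is a block in which $F$ is totally geodesic with metric
$\sigma_0$.
\item Some curve $m$ of $\PP$ bounds a disk in $H$.
\item $Z=(F\times S^1)-\Int\nu(\Theta)$, where $S^1$ is the unit circle and
$\Theta$ is a trivalent graph in $\Int F\times\{-1\}$ whose complementary regions
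in $F\times\{-1\}$ are disks and boundary collars. The surface $F$ is
$F\times\{1\}$, the circles $\{x\}\times S^1$ with $x\in\bd F$ are meridians of
$K$, and $\PP$ consists of the meridians of the edges of $\Theta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Gamma_0$ be the group of $\sigma_0$, and let $\DD$ be the packing. Each
interstice lies in a \textit{dual disk}, whose boundary passes through its three
vertices and is orthogonal to the three adjacent circles. The dual disks lie in
$\UU$ and have disjoint interiors. Every point of $\UU$ other than a point of
tangency is interior to a member of $\DD$ or to a dual disk.

Remove from $\mathbb H^3$ the open half-spaces over the lower half-plane, the
members of $\DD$, and the dual disks. This leaves a right-angled polyhedron
$\Pi$. Call its faces of the three kinds the \textit{floor}, the \textit{white}
faces, and the \textit{black} faces. The floor is an entire plane, and its
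quotient by $\Gamma_0$ is $(\Int F,\sigma_0)$. The black faces are ideal
triangles, and every edge lies on one white and one black face. A geodesic ray
normal to the floor and ending in $\UU$ leaves $\Pi$ exactly once, unless it ends
at a point of tangency, in which case it stays in $\Pi$. So $\Pi/\Gamma_0$ is
homeomorphic to $\Int F\times[0,1]$ with finitely many points of
$\Int F\times\{1\}$ removed. Each of these points is an ideal vertex with
rectangular cross section. Each cusp of $F$ gives a cusp whose cross section is
an annulus between the floor and a white face. Hence the volume is finite.

Double $\Pi/\Gamma_0$ along the floor and the white faces. The black faces double
to totally geodesic thrice-punctured spheres. Let $\Theta$ have a vertex in each
interstice and an edge through each point of tangency, modulo $\Gamma_0$. Its
complementary regions are disks, coming from the compact members of $\DD$, and
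collars, coming from the horodisks. The double is a block $(Z,\PP)$ of the form
described in (1) and (3).

Fill the tori $\bd F\times S^1$ along the circles $\{x\}\times S^1$ to get a
manifold $H$, and extend $F\times\{1\}$ to the cores of the solid tori. Let
$\Theta^+$ be the union of $\Theta$ and its disk regions. It is a spine of
$F\times\{-1\}$, so it has a regular neighborhood $F^-\times J$, where $F^-$ is
$F$ less a collar and $J$ is an arc about $-1$. Removing this neighborhood in
place of $\nu(\Theta)$ leaves a regular neighborhood of $F$. Therefore $H$ is a
regular neighborhood of $F$ with one 1-handle attached for each disk region. It
is a handlebody, and the inclusion of $F$ in $M$ extends to an embedding of $H$.

Finally, tightness gives an edge $e$ of $\Theta$ with a collar region on each
side. So there is a properly embedded arc $a$ in $F$ such that $a\times\{-1\}$
crosses $\Theta$ just once, in $e$. The annulus $a\times S^1$ and two meridian
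disks of the solid tori form a sphere which meets $\Theta$ once. Its intersection
with $H$ is a disk bounded by the meridian $m$ of $e$.
\end{proof}

\section{Building the concordance}

Fix $F$, $\sigma$, $\eps$, and $N$. By stability and Proposition \ref{dense} one
can choose $\sigma_0$ with a tight packing so that every representation near
$\rho_{\sigma_0}$ which is parabolic on $\bd F$ is $(1+\eps)$-quasiconformally
conjugate to $\rho_\sigma$. Take $H$, $Z$, $\PP$, and $m$ from Lemma \ref{handle},
and let $\Sigma=\bd H$.

Let $k\geq1$ be an integer, to be chosen in Section 5, and put $r=k+N$. Take a
collar $\Sigma\times[0,r]$ on the outside of $H$, and let
$H_i=H\cup(\Sigma\times[0,i])$. Let $R$ be an annulus in $\Sigma-\PP$ whose core
is parallel to $m$. There is a 1-handle $T_0$ of $H$ with $T_0\cap\Sigma=R$. Then
$T_i=T_0\cup(R\times[0,i])$ is a 1-handle of $H_i$.

For $0\leq i<k$ let $u_i$ be the boundary of a small disk in
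$(\Sigma-R-\PP)\times\{i+\frac12\}$. Define a link
\[L=\bigl(\PP\times\{0,1,\ldots,k\}\bigr)\cup u_0\cup\cdots\cup u_{k-1}.\]

\begin{lem}\label{layers}
There is a splitting embedding $j:H\to M$ whose diffeomorphism $h$ is the
identity near $L\times I$, with the following property. There are disjoint
separating copies $\Sigma_0=j(\Sigma),\Sigma_1,\ldots,\Sigma_r$ of $\Sigma$ which
cut the exterior of $j(K)\cup u_0\cup\cdots\cup u_{k-1}$ into a chain
\[Z\cup_{\Sigma_0}C_0\cup_{\Sigma_1}C_1\cup\cdots\cup_{\Sigma_r}C_r\]
in which each $C_i$ is excellent. The curves $\PP\times\{i\}$ form a pants
decomposition of $\Sigma_i$. Together with the curves on their boundaries,
$C_0,\ldots,C_{k-1}$ are copies of a single manifold $C$, and neither $C$ nor
$X=C_k\cup\cdots\cup C_r$ depends on $k$.
\end{lem}

\begin{proof}
For $i<r$ let $E_i=(\Sigma\times[i,i+1])\cup T_i$, with $\Int\nu(u_i)$ removed if
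$i<k$. Let $E_r=(M-\Int H_r)\cup T_r$. Since $m$ is essential in $\Sigma$, no
component of $\bd E_i$ is a sphere. The core of the 1-handle $T_i$ is properly
embedded in $E_i$. Apply Lemma \ref{kaw} to $(E_i,T_i)$ and extend by the
identity. This gives a splitting embedding $j_i$ of $H_i$ whose diffeomorphism
$h_i$ is supported in $\Int E_i\times I$.

Up to translation in the collar there are only three pairs $(E_i,T_i)$, according
as $i<k$, $k\leq i<r$, or $i=r$. None of them depends on $k$. Make the choice in
Lemma \ref{kaw} once for each of the three, and use copies of it.

For $i<r$ one has $E_i\subset H_{i+1}$. So $j=j_r\cdots j_0$ is a splitting
embedding, with $h=h_r\cdots h_0$. The curves $\PP\times\{i\}$ and $u_i$ miss the
interiors of all of $E_0,\ldots,E_r$, so each factor is the identity near them. Put
$\Sigma_i=j_r\cdots j_i(\bd H_i)$. The piece $C_i$ is the image under
$j_r\cdots j_{i+1}$ of the closure of $E_i-j_i(T_i)$, and so it is excellent. The
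last assertion follows from the use of three fixed models.
\end{proof}

By Lemmas \ref{glue} and \ref{blocks} the manifolds $C$ and $X$ are blocks. Let
$v$, $v_X$, and $v_Z$ be the volumes of the blocks $C$, $X$, and $Z$. Let $C(q)$ be
the result of filling the torus boundary component of $C$ along the slope $1/q$,
measured in the disk framing of $u_i$. Apply the Dehn filling theorem to the
double of $C$, using mirror image slopes. It shows that one can fix a large $q$
such that $C(q)$ is a block of volume $v-\delta$, where
\[0<\delta<\eps.\]

Let $l$ be an integer with $0\leq l\leq k$, also to be chosen in Section 5. Let
$W$ be the exterior of $j(K)\cup L$ with the tori about $u_0,\ldots,u_{l-1}$
filled along $1/q$. By Lemma \ref{blocks} the manifold $W$ is hyperbolic, $j(F)$
is totally geodesic in it with metric $\sigma_0$, and
\begin{equation}\label{volume}
\Vol(W)=v_Z+v_X+kv-l\delta.
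\end{equation}

Now fill the remaining components of $L$. Use the slope $1/n$ on
$u_l,\ldots,u_{k-1}$. Using the framings given by the surfaces
$\Sigma\times\{i\}$, fill the curves of $\PP\times\{i\}$ along $1/n$ for $i<k$, and
along $-1/(kn)$ for $i=k$. Call the result $W_n$.

\begin{lem}\label{conc}
$W_n$ is the exterior of a link $K'$ in $M$, and $j(F)$ becomes a Seifert surface
$F'$ for $K'$ to which $F$ is invertibly concordant. Properties {\rm(a)}, {\rm(d)},
and {\rm(f)} hold for all large $n$.
\end{lem}

\begin{proof}
Let $M_n$ be the result of all the indicated surgeries on $L\subset M$. It
contains both $F$ and $j(F)$. Each $u_i$ is an unknot in a ball which misses $F$
and the rest of $L$, and the surgery on it returns that ball. The surgery on
$\PP\times\{i\}$ amounts to cutting along $\Sigma\times\{i\}$ and regluing by a
power of the product of the Dehn twists about $\PP$. The exponents are
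$n,\ldots,n,-kn$, and their sum is zero. Hence there is a diffeomorphism
$M_n\to M$ which is the identity near $F$.

Since $h$ is the identity near $L\times I$, it induces a diffeomorphism of
$M_n\times I$ which satisfies (\ref{split}) on a neighborhood of $F$. So $F$ is
invertibly concordant to the image $F'$ of $j(F)$ in $M$. Property (d) follows as
explained in the Introduction.

The Dehn filling theorem gives (a). It also shows that the holonomy of $W_n$,
restricted to $\pi_1(F')$, converges to $\rho_{\sigma_0}$. The cusps of $j(K)$ are
not filled, so $\bd F'$ stays parabolic. The choice of $\sigma_0$ now gives (f).
\end{proof}

\section{Tuning the volume and raising the Haken number}

\begin{lem}\label{vol}
There is a $V_0$ such that for each $V\geq V_0$ one can choose $k$ and $l$ so that
{\rm(c)} holds for all large $n$.
\end{lem}

\begin{proof}
Choose $k_0\geq1$ with $k_0\delta\geq v$, and put $V_0=v_Z+v_X+k_0v$. Given
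$V\geq V_0$, let $k$ be the least integer for which $x=v_Z+v_X+kv-V$ is
non-negative. Then $k\geq k_0$ and $x<v\leq k\delta$. Put
$l=\lfloor x/\delta\rfloor$. By (\ref{volume}) one has
$0\leq\Vol(W)-V<\delta<\eps$. Finally $\Vol(W_n)$ converges to $\Vol(W)$.
\end{proof}

From now on $k$ and $l$, and hence $W$, are fixed.

\begin{lem}\label{haken}
Property {\rm(b)} holds for all large $n$.
\end{lem}

\begin{proof}
Consider the $N$ closed surfaces $\Sigma_{k+1},\ldots,\Sigma_r$ in $\Int X$. They
are $\pi_1$-injective in $X$ because the $C_i$ have incompressible boundary. They
are $\pi_1$-injective in $W$ because the block $X$ has totally geodesic boundary.

Suppose that an essential loop on one of them is parabolic in $W$. Then it is
parabolic in the block $X$, and so it is homotopic in $X$ into $\bd X=\Sigma_k$.
Make the homotopy transverse to the $\Sigma_i$ and remove the inessential circles
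from their preimage. Some subannulus then maps into a single $C_i$ and joins
essential loops on different components of $\bd C_i$. This is impossible, since
$C_i$ has a hyperbolic metric with compact totally geodesic boundary.

These closed surfaces are not virtual fibers, since $W$ has cusps. By the theorem
of Bonahon and Thurston \cite{Bonahon, Thurston} they are therefore
quasi-Fuchsian. By stability they remain $\pi_1$-injective in $W_n$ for large
$n$. The region between two of them is a union of consecutive $C_i$ in $X$. It is
unaffected by the filling and is excellent by Lemma \ref{glue}, so it is not a
product.
\end{proof}

\section{Making the surface unique}

\begin{lem}\label{unique}
Property {\rm(e)} holds for all large $n$.
\end{lem}

\begin{proof}
It suffices to show that a Seifert surface $G$ for $K'$ of maximal Euler
characteristic is isotopic to $F'$. Regard $G$ as properly embedded in $W_n$. It
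is incompressible, and $\chi(G)\geq\chi(F)$.

\textit{$G$ can be moved into $W$:} Isotop $G$ to meet the solid tori of
$W_n-\Int W$ in the least possible number $d$ of meridian disks. Then
$G^*=G\cap W$ is incompressible in $W$, since a compressing disk would give an
isotopy lowering $d$. Each component of $G^*$ meets some torus of $\bd W_n$ in
exactly one curve, which is essential. So no component is a boundary parallel
disk or annulus. Since $\bd W$ consists of tori, $G^*$ is boundary
incompressible.

Fix an embedded horospherical torus in each of the $c$ cusps of $W$. The pleated
surface argument in the proof of \cite[Theorem 5.1]{Agol} shows that the lengths
of the boundary curves of an essential surface $S$ on any one of these tori add
up to at most $6|\chi(S)|$. If $\ell_n$ is the least length of a filling slope,
then
\[d\,\ell_n\leq6c\,|\chi(G^*)|\leq6c\,(d+|\chi(F)|).\]
So $d=0$ as soon as $\ell_n>6c(1+|\chi(F)|)$. This condition does not involve $G$
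and holds for large $n$.

\textit{$G$ can be moved into $Z$:} Isotop $G$ in $W$ so that it meets the pairs
of pants $\Sigma_0\cap W$ in curves which are essential in both surfaces. Use the
description of $Z$ in Lemma \ref{handle}(3), and let $\pi:F\times S^1\to F$ be the
projection. Each curve of intersection is parallel to a curve of $\PP$, so it
bounds a disk in $\nu(\Theta)$. Let $G_0$ be a component of $G\cap Z$ which meets
$\bd G$. Cap it off with such disks to get a surface $\widehat G$ in
$F\times S^1$.

Each component of $\bd G$ is a longitude of $K'$ and so projects with degree one
to the corresponding component of $\bd F$. The degree of $\pi:\widehat G\to F$ can
be computed over any component of $\bd F$. Hence it is one, $G_0$ contains all of
$\bd G$, and $G$ is connected. A degree one map is surjective on fundamental
groups, so
\[\mathrm{genus}(G_0)=\mathrm{genus}(\widehat G)\geq\mathrm{genus}(F)\geq
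\mathrm{genus}(G).\]
It follows that every component of $G-G_0$ is a disk. The curves of intersection
are essential in $G$, so there are none. Thus $G\subset Z$. Also $\pi|G$ induces a
surjection between free groups of the same finite rank, so it is a homotopy
equivalence.

\textit{$G$ is isotopic to $F\times\{1\}$:} Make $G$ transverse to
$F\times\{-1\}$. The intersection misses $\Theta$, so it lies in disks and
boundary collars. In particular each arc of intersection has both ends on the
same component of $\bd F\times\{-1\}$. So each component of $\bd G$ has algebraic
intersection number zero with $\bd F\times\{-1\}$, and after an isotopy
$\bd G=\bd F\times\{1\}$.

Now the intersection consists of circles whose projections are trivial or
boundary parallel in $F$. Since $\pi|G$ is a homotopy equivalence which matches
the boundary curves, they are trivial or boundary parallel in $G$. So some
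component $G_1$ of their complement in $G$ carries all of $\pi_1(G)$. As $G_1$
lies in $F\times(S^1-\{-1\})$, its inclusion is homotopic to $(\pi|G_1,1)$ in the
complement of $\Theta$, and hence in $Z$. Therefore the inclusion of $G$ in $W$ is
homotopic to $(\pi|G,1)$. The latter is homotopic rel boundary to a homeomorphism
onto $F\times\{1\}$.

A parabolic element has only one fixed point, so the straight line homotopy in
the hyperbolic manifold $W$ stays in the cusps near $\bd G$. Thus the homotopy
may be taken to be proper. On the boundary tori it can be realized by an isotopy,
and so it can be made constant there. By \cite[Corollary 5.5]{Waldhausen} the two
surfaces are isotopic in $W$, and hence in $W_n$.
\end{proof}

Theorem \ref{main} follows from Lemmas \ref{conc}, \ref{vol}, \ref{haken}, and
\ref{unique} on taking $n$ large.

\section{Non-density among quasi-Fuchsian groups}

\begin{proof}[Proof of Theorem \ref{gap}]
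The closure of quasi-Fuchsian space contains uncountably many conjugacy classes
of doubly degenerate representations without accidental parabolics
\cite{Ohshika}. By Mostow rigidity there are only countably many conjugacy
classes of lattices. So one can choose such a representation $\rho$ whose image
lies in no lattice. It is enough to show that $\rho$ is not a limit of holonomies
of Seifert surfaces, since every neighborhood of $\rho$ meets quasi-Fuchsian
space in a non-empty open set.

Suppose that $\rho_n\to\rho$, where $\rho_n$ is the holonomy of a Seifert surface
for a hyperbolic knot in $S^3$ with group $\Delta_n$. Normalize so that $\bd F$ is
always sent to $z\mapsto z+1$. Let the corresponding meridian be
$z\mapsto z+\mu_n$. By Shimizu's lemma the open horoball above height one
projects to an embedded cusp. Filling along the meridian gives $S^3$, which has
no metric of negative curvature. So the $2\pi$ theorem \cite{BH} gives
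$|\mu_n|\leq2\pi$.

Choose $a\in\pi_1(F)$ such that $\rho(a)$ does not fix $\infty$, and let $c_n$ be
the lower left entry of $\rho_n(a)$. For large $n$ Shimizu's lemma shows that
every non-zero element of $\mathbb Z+\mathbb Z\mu_n$ has length at least
$1/|c_n|$, and this is bounded away from zero. Pass to a subsequence so that
these lattices converge to a lattice of rank two and the $\Delta_n$ converge
geometrically to a group $\Delta$. Since $\Delta$ contains the non-elementary
group $\rho(\pi_1(F))$, it is discrete and torsion free \cite{MT}. It has a rank
two cusp at $\infty$, and it has infinite covolume by the choice of $\rho$.

The covering theorem of Thurston and Canary \cite{Canary} says that when a tame
hyperbolic manifold covers one of infinite volume, the covering is finite-to-one
on a neighborhood of each geometrically infinite end of the complement of the
cusps. Apply it to $\mathbb H^3/\rho(\pi_1(F))\to\mathbb H^3/\Delta$. Both ends
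are geometrically infinite, so the covering is finite-to-one on the whole
complement of the open cusp. But on the annulus bounding that cusp the map
factors through an infinite cover of a torus. This is a contradiction.
\end{proof}

\appendix

\section{Packing circles around tangent horodisks}

This appendix proves Proposition \ref{dense}. The plan of reducing to
quadrilaterals and then deforming them is that of Brooks \cite{Brooks}. Facts
about moduli and quasiconformal maps can be found in \cite{Ahlfors}. Interstices
have trivial stabilizers in $\Gamma$, so disks can be added to one interstice from
each orbit and then translated.

\begin{lem}\label{start}
Every $\sigma$ has a tight configuration.
\end{lem}

\begin{proof}
Expand disjoint cusp neighborhoods until the first tangency occurs, and lift them
to horodisks. Take the associated Delaunay tiling of $\UU$ by ideal polygons
\cite{BE}. The vertices of a polygon are the base points of the three or more
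horodisks tangent to a compact round disk $D$ whose interior misses all the
horodisks. The geodesic joining the base points of two tangent horodisks is an
edge.

An edge meets only the horodisks $B_1$ and $B_2$ at its ends. To see this,
normalize any third horodisk to be $\{y\geq1\}$. Then $B_1$ and $B_2$ have
Euclidean radii at most $1/2$, and $D$ has radius less than $1/2$. So the two base
points are less than $2$ apart, and the edge stays below height $1$.

The part of an edge outside the open horodisks is thus a point or a compact
segment. Subdivide each such segment finely and equivariantly, and add the disks
having the small segments as diameters. If they are small enough, then they meet
only their neighbors in the chain, including the horodisks at its ends. Each
polygon now contains one interstice, which has the required form.
\end{proof}

Let $Q$ be an interstice with sides $s_1,\ldots,s_p$ in cyclic order, lying on
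disks $D_1,\ldots,D_p$. A closed round disk in $\overline Q$ is
\textit{inscribed}. It touches each side at most once and contains no vertex. A
quadrilateral has \textit{type 1} if some inscribed disk touches $s_1$ and $s_3$,
and \textit{type 2} if some inscribed disk touches $s_2$ and $s_4$.

\begin{lem}\label{roll}
Every configuration is contained in one whose interstices are triangles and
quadrilaterals. Every quadrilateral has type 1 or type 2. If it has type 1, then
some inscribed disk touches $s_1$, $s_3$, and any prescribed one of $s_2$, $s_4$;
similarly for type 2. If it has both types, then some inscribed disk touches all
four sides.
\end{lem}

\begin{proof}
First, distinct inscribed disks $D$ and $D'$ cannot have pairs of contact points
which alternate around $\bd Q$. If they shared a contact point, then they would be
nested, and the smaller would touch $\bd Q$ only once. So the pairs would be
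joined in $\overline Q$ by the disjoint connected sets $\bd D-D'$ and $\bd D'-D$,
which is impossible. This proves the last assertion.

Next suppose that $D$ touches $s_a$ and $s_b$. Let $\beta$ be one of the open arcs
of $\bd Q$ between the two contact points. Assume that $\beta$ contains a whole
side and misses $D$. Apply a M\"obius map which makes $\bd D_a$ and $\bd D_b$
concentric circles or parallel lines, and roll $D$ between them toward $\beta$. It
at once leaves any sides which it touched behind it, and by the first paragraph
it does not touch the part of $\bd Q$ behind it again. Its contact point on $s_a$
cannot reach a vertex. So it is stopped at an inscribed disk touching $s_a$,
$s_b$, and a side in $\beta$.

Start with a small disk near the vertex $s_1\cap s_2$ and roll it away from that
vertex. This gives an inscribed disk touching at least three sides. For $p=4$ two
of these are opposite, and one more roll, if necessary, gives the prescribed
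third side.

Let $p\geq5$. Adding an inscribed disk which touches at least three sides leaves
interstices with fewer than $p$ sides, unless it touches exactly three and these
are consecutive. In that case call them $s_1,s_2,s_3$, and first roll the disk
along $s_1$ and $s_3$ away from $s_2$. It then touches three sides which are not
consecutive. Induction on $p$ finishes the proof.
\end{proof}

Put $\kappa=256\pi$.

\begin{lem}\label{modulus}
Let $A$, $B$, $D$, $D'$ be closed round disks with disjoint interiors such that $B$
is tangent to the other three. The family of paths from $D$ to $D'$ which meet $A$
has modulus at most $\kappa$.
\end{lem}

\begin{proof}
Normalize so that $A=\{y\geq0\}$ and $B=\{y\leq-1\}$. Then $D$ and $D'$ rest on the
line $y=-1$ and have radii at most $1/2$. Suppose that a path in the family has
length at most $c=1/16$. Its endpoints have height at least $-c$. So both radii
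are at least $(1-c)/2$, and each endpoint is within horizontal distance $\sqrt c$
of the center of its disk. The distance between the centers is therefore at most
$2\sqrt c+c+c/2$. This is less than $1-c$, so the disks overlap, a contradiction.
Hence the density which is $16$ on the unit disk concentric with $D$, and zero
elsewhere, is admissible. Its area is $\kappa$.
\end{proof}

For a quadrilateral $Q$ let $\Mod Q$ be the modulus of the family of paths in $Q$
from $s_2$ to $s_4$. The paths from $s_1$ to $s_3$ have modulus $1/\Mod Q$. If $Q$
has type 1, then every path from $s_2$ to $s_4$ meets an inscribed disk $A$
touching $s_1$ and $s_3$. Lemma \ref{modulus}, with $B=D_1$, and symmetry give
\begin{equation}\label{types}
\Mod Q\leq\kappa\ \text{ for type 1},\qquad
\Mod Q\geq1/\kappa\ \text{ for type 2}.
\end{equation}

\begin{lem}\label{nest}
Every $\sigma$ has tight configurations $\DD_1\subset\DD_2\subset\cdots$ whose
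interstices are triangles and quadrilaterals with moduli in
$[1/(2\kappa),2\kappa]$. Each triangle of $\DD_n$ is a triangle of $\DD_{n+1}$, and
only countably many points lie in a quadrilateral of every $\DD_n$.
\end{lem}

\begin{proof}
Begin with the configuration given by Lemmas \ref{start} and \ref{roll}, and
apply the following process to each quadrilateral. If it has both types, then cut
it into four triangles and stop. If it has only type 1, then add a disk touching
$s_1$, $s_3$, and the older of $s_2$, $s_4$, breaking ties arbitrarily. This leaves
two triangles and a quadrilateral in which the new disk replaces that side.
Proceed symmetrically for type 2, and repeat. Include all the processes which stop
in $\DD_1$.

Consider one which does not stop. A run of steps of type 1 is finite, since the
added disks have disjoint interiors and diameters at least the distance from $s_1$
to $s_3$. The same holds for type 2. So the type changes infinitely often, and each
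side is replaced infinitely often. The diameters of the added disks tend to zero,
and hence so do those of the quadrilaterals.

Let $Q$ be a quadrilateral of type 1 whose successor $Q'$ has type 2. Say the added
disk $A$ touches $s_1,s_2,s_3$. A path in $Q$ from $s_1$ to $s_3$ either meets $A$ or
lies in $Q'$. The first family has modulus at most $\kappa$ by Lemma \ref{modulus},
with $B=D_2$. So does the second, by (\ref{types}). Thus
$1/(2\kappa)\leq\Mod Q\leq\kappa$. Let $\DD_n$ be obtained by running each infinite
process up to the $n$th such quadrilateral.
\end{proof}

\begin{lem}\label{deform}
For each $n$ there is a $6\kappa^2$-quasiconformal homeomorphism $w_n$ of the sphere
which fixes $0,1,\infty$, preserves $\UU$, and is conformal on the triangles of
$\DD_n$, such that $w_n\Gamma w_n^{-1}$ is Fuchsian and $w_n(\DD_n)$ is contained in a
tight packing for it.
\end{lem}

\begin{proof}
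Let $\Lambda$ be the group generated by $\Gamma$ and the reflections in the real line
and in the boundaries of the members of $\DD_n$. Each element of $\Lambda$ is an
element of $\Gamma$ followed by a reduced word in the reflections. A non-empty
reduced word sends every interstice into a member of $\DD_n$ or into the lower
half-plane. Let $Q_1,\ldots,Q_p$ represent the $\Gamma$-orbits of quadrilaterals. It
follows that their $\Lambda$-translates are pairwise disjoint and miss the triangles.

For $t$ in the cube $[-\log3\kappa,\log3\kappa]^p$, identify $Q_i$ conformally with a
rectangle and stretch it affinely to have modulus $e^{t_i}$. Spread the resulting
conformal structures by $\Lambda$, and use the standard structure elsewhere. The
measurable Riemann mapping theorem gives a $6\kappa^2$-quasiconformal map $w^t$ which
realizes this structure, fixes $0,1,\infty$, and depends continuously on $t$. It
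conjugates $\Lambda$ to a group of conformal and anticonformal maps, and so it
conjugates reflections to reflections. Hence it preserves $\UU$, conjugates $\Gamma$
to a Fuchsian group, and carries $\DD_n$ to a tight configuration of round disks.
Moreover $\Mod w^t(Q_i)=e^{t_i}$.

Let $A_i$ and $B_i$ be the sets of $t$ for which $w^t(Q_i)$ has type 1 and type 2,
respectively. They cover the cube. They are closed, since a limit of inscribed
disks touching opposite sides is another such disk. By (\ref{types}) the function
$\dist(t,A_i)-\dist(t,B_i)$ is positive on the face $t_i=\log3\kappa$ and negative on
the opposite face. By the Poincar\'e--Miranda theorem these $p$ functions have a
common zero $t$. It lies in every $A_i\cap B_i$. Put $w_n=w^t$. By Lemma \ref{roll} one
more disk in each quadrilateral completes the packing.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dense}]
Pass to a subsequence so that the $w_n$ converge uniformly to a quasiconformal
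homeomorphism $w$. It sends each member of each $\DD_n$ to a round disk. Any two
triangular interstices are M\"obius equivalent, so a conformal map between them
which respects the vertices is M\"obius. Hence $w$ agrees with a M\"obius map on
each triangle of each $\DD_n$.

Using Vitali's theorem, fill each of these triangles, up to a null set, with
disjoint open round disks. Remove from the sphere these disks, the open lower
half-plane, and the interiors of the members of all the $\DD_n$. By Lemma \ref{nest}
the remaining set $S$ has measure zero. Both $S$ and $w(S)$ are complements of
families of disjoint open round disks. Bonk, Kleiner, and Merenkov
\cite[Theorem 1.1]{BKM} proved that a quasisymmetric homeomorphism between two such
sets, the first of measure zero, is the restriction of a M\"obius transformation.
This applies to $w|S$. Since $S$ contains the real line and $w$ fixes $0,1,\infty$,
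the map $w$ is the identity on the real line. Therefore
$w_n\rho_\sigma w_n^{-1}\to\rho_\sigma$, and by Lemma \ref{deform} the corresponding
metrics admit tight packings.
\end{proof}

\end{document}
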